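# THE SUPPORT PROBLEM FOR ABELIAN VARIETIES WITH FINITELY MANY PRIMES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an abelian variety of dimension $g$ over a number field $K$, and let $P,Q\in A(K)$ have canonical height at most $h$. By a theorem of Larsen, if the order of $Q$ divides that of $P$ modulo almost every prime, then some endomorphism sends $P$ to a positive multiple of $Q$. We show that it is enough to test the primes of norm $O((\log h)^{cg})$, with $c$ absolute. A proportion of order $1/((\log h)^m\log\log h)$ of these primes may even fail the test, where $M_m(\mathbb C)$ is the largest simple factor of $\mathrm{End}(A_{\bar K})\otimes\mathbb C$. For every $A$, over a suitable finite extension of $K$, this proportion is optimal up to a constant factor, and the exponent $cg$ cannot be lowered below $m+1$.

---

This note gives a quantitative solution of the support problem for abelian varieties. The problem was raised by C. Corrales-Rodrigáñez and R. Schoof [2] and solved by M. Larsen [10], after special cases had been treated by C. Khare and D. Prasad [9], among others. A. Perucca [16] extended the solution to products with tori. She also showed that it suffices to compare the radicals of the orders, or their $\ell$-adic valuations for one $\ell$. The integer $k$ in the conclusion is studied in [3], [12] and [16], and J. Demeyer and Perucca [3] observe that the hypothesis is needed only on a set of primes of density one. All these results use infinitely many primes. We use finitely many and allow a positive proportion of exceptions.

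Fix a number field $K$, a ring $\mathcal O$ of $S$-integers of $K$ with $S$ finite, and an abelian scheme $\mathcal A/\mathcal O$ whose generic fiber $A$ has dimension $g\ge1$. Heights are canonical heights for a fixed symmetric ample line bundle. Put $E=\mathrm{End}_KA=\mathrm{End}_{\mathcal O}\mathcal A$. Let $m$ be the largest integer such that $M_m(\mathbb C)$ is a factor of $\mathrm{End}(A_{\bar K})\otimes\mathbb C$. This algebra acts faithfully on the sum of the complex tangent space and its conjugate, so $m\le g$. Equality holds for powers of elliptic curves.

**Theorem 1.** *There are an absolute constant $c$ and a constant $C$, depending only on $\mathcal A$ and the height function, with the following property. Let $h\ge16$, let $P,Q\in\mathcal A(\mathcal O)$ have height at most $h$, and consider the implication*
$$nP\equiv0\pmod{\mathfrak p}\ \Rightarrow\ nQ\equiv0\pmod{\mathfrak p}\tag{1}$$
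*for primes $\mathfrak p$ of $\mathcal O$. Assume either of the following.*

*(i) For some $x\ge C(\log h)^{cg}$, the number of $\mathfrak p$ with $N\mathfrak p\le x$ at which (1) fails for some $n$ is at most*
$$\frac{1}{C(\log h)^m\log\log h}\cdot\frac{x}{\log x}.$$

*(ii) The implication (1) holds whenever $N\mathfrak p\le C(\log h)^{cg}$ and $n\ge1$ has at most $C$ prime factors, counted with multiplicity.*

*Then*
$$\phi(P)=kQ\quad\text{for some }\phi\in E\text{ and some integer }k\ge1.\tag{2}$$

Larsen's theorem is the case in which (1) never fails. Letting $x\to\infty$ in (i), we see that it suffices to have (1) on a set of primes of upper density greater than $1-1/(C(\log h)^m\log\log h)$.

The only analytic input for this density statement is the classical prime ideal theorem. The range $(\log h)^{cg}$, and Proposition 2(b) below, depend on the zero-free half-plane for Dedekind zeta functions in the recent preprint of B. Liu [13], which extends [15]. It enters only through Lemma 7, where the generalized Riemann hypothesis would serve equally well.

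Write $\mathrm{ord}_{\mathfrak p}R$ for the order of a point $R$ modulo $\mathfrak p$. We call $\mathfrak p$ a *witness* for $(P,Q)$ if $\mathrm{ord}_{\mathfrak p}Q\nmid\mathrm{ord}_{\mathfrak p}P$, that is, if (1) fails for some $n$. The next result limits any improvement of Theorem 1.

**Proposition 2.** *Given $\mathcal A$, one can replace $K$ by a finite extension and find $C'>0$ so that the following hold for all large $h$.*

*(a) There is a pair $(P,Q)$ of points of height at most $h$ which does not satisfy (2) and has no witness of norm at most $(\log h)^{m+1}/C'$.*

*(b) There is a pair $(P,Q)$ of points of height at most $h$ which does not satisfy (2) and whose witnesses have lower density at most $C'/((\log h)^m\log\log h)$.*

Thus the proportion in (i) has the best possible order for every abelian variety. The least exponent which can replace $cg$ for all $A$ of dimension $g$ lies between $g+1$ and $cg$. We do not determine it exactly.

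From now on, implied constants and the meaning of "large" may depend on $\mathcal A$ and the height function. Unless stated otherwise, they do not depend on $P$, $Q$, $h$, $\ell$ or $x$.

*Proof of Proposition 2(a).* Enlarge $K$ so that all endomorphisms of $A_{\bar K}$ lie in $E$. Every non-zero abelian variety has infinite rank over $\bar K$ [6], so the semisimple $E\otimes\mathbb Q$-module $A(\bar K)\otimes\mathbb Q$ contains a free module of rank two. After enlarging $K$ again, we have points $R_1,R_2\in A(K)$ forming a basis of a free $E$-module. Let $e_0$ be the identity element of a simple factor of $E\otimes\mathbb Q$ which has dimension $m^2$ over its center. Let $e\in E$ be a positive integer multiple of $e_0$, and fix a $\mathbb Z$-basis $\phi_1=1,\phi_2,\dots,\phi_r$ of $E$.

For a large integer $y$, put $B=y^{m+2}$ and $M=\mathrm{lcm}(1,\dots,y)^{2m+4}$. Let $a$ range over the elements $\sum a_i\phi_i$ with $1\le a_i\le B$, and set
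$$P_a=R_1+aeR_2,\qquad Q=MeR_2.$$
If $\phi(P_a)=kQ$, comparing coefficients gives first $\phi=0$ and then $k=0$. So (2) fails for $P_a$ and every non-zero multiple of $Q$.

Call a pair $(\mathfrak p,\ell)$, with $\ell$ a rational prime, *bad for $a$* if $v_\ell(\mathrm{ord}_{\mathfrak p}Q)>v_\ell(\mathrm{ord}_{\mathfrak p}P_a)$. We claim that the proportion of $a$ for which a given pair is bad is
$$\le 1/B\ \ \text{ if }\ell\le y\text{ or }\ell>B,\qquad\qquad\ll\ell^{-m}\ \ \text{ if }y<\ell\le B.\tag{3}$$
We may assume $j=v_\ell(\mathrm{ord}_{\mathfrak p}Q)\ge1$. Let $X$ be $\ell^{j-1}$ times the $\ell$-primary component of $eR_2$ modulo $\mathfrak p$. It has order $\ell^{v_\ell(M)+1}$. If the pair is bad for both $a$ and $a'$, then $(a-a')X=0$.

If $\ell\le y$ or $\ell>B$, the order of $X$ is at least $B$. Then $a_2,\dots,a_r$ determine $a_1$, which gives the first bound. If $y<\ell\le B$, then $X$ has order $\ell$. Since $\ell$ is large, $e_0$ is $\ell$-integral and $e_0(E\otimes\bar{\mathbb F}_\ell)$ is a product of copies of $M_m(\bar{\mathbb F}_\ell)$. As $e_0X=X$, the module $EX$ has at least $\ell^m$ elements. The $a$ in question therefore lie in at most $\ell^{r-m}$ classes modulo $\ell E$. Each class contains a proportion at most $(2/\ell)^r$ of all $a$, and (3) follows.

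Let $M_a$ be the product, over all pairs $(\mathfrak p,\ell)$ bad for $a$ with $N\mathfrak p\le y^{m+1}$, of the $\ell$-part of $|\mathcal A(\mathbb F_{\mathfrak p})|$. By (3), the average of $\log M_a$ is
$$\ll y^{-m}\sum_{N\mathfrak p\le y^{m+1}}\log|\mathcal A(\mathbb F_{\mathfrak p})|\ll y.$$
Choose $a$ with $\log M_a\ll y$. Then $(P_a,M_aQ)$ has no witness of norm at most $y^{m+1}$, and both points have height $e^{O(y)}$. Take $y$ to be the integer part of a small constant multiple of $\log h$. $\square$

Part (b) will be proved after the theorem. We first bound the primes $\ell$ modulo which an accidental relation between $P$ and $Q$ can occur.

**Lemma 3.** *Suppose $P$ and $Q$ have height at most $h$ and do not satisfy (2). There is an integer $D\ne0$ with $\log|D|\ll\log h$ such that $Q\notin EP+\ell A(K)$ for every prime $\ell\nmid D$.*

*Proof.* Fix a basis $\phi_i$ of $E$ and a basis of $A(K)$ modulo torsion. The coordinates of $Q$ and of the $\phi_iP$ are $O(\sqrt h)$. Form a matrix whose columns are $Q$ and a maximal linearly independent subset of the $\phi_iP$. Its columns are independent because (2) fails, so it has a non-zero maximal minor $D$, and $\log|D|\ll\log h$. Replacing the column $Q$ in this minor by a variable point defines a homomorphism $A(K)\to\mathbb Z$ which kills $EP$ and sends $Q$ to $D$. $\square$

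The following lemma will let us detect the eigenvalue $1$ of a Frobenius element using fields of degree $\ell^{O(g)}$. Working with full division fields would give an exponent quadratic in $g$.

**Lemma 4.** *Let $\mathbf L$ be a connected reductive group over $\mathbb F_\ell$ and $U$ a representation of $\mathbf L$ over $\mathbb F_\ell$, both of dimension at most $n$. Suppose that no weight of $U$ is zero. Suppose also that the quotient of the character lattice of a maximal torus by the subgroup generated by any set of weights has at most $n$ torsion elements. Then there is a union $Y\subset U$ of $O_n(1)$ orbits of $\mathbf L(\mathbb F_\ell)$ such that every element of $\mathbf L(\mathbb F_\ell)$ with a non-zero fixed vector fixes $\gg_n\ell$ elements of $Y$.*

*Proof.* We use standard facts on reductive groups over finite fields ([1], Chapters 1 and 3). Let $\gamma=su$ be the Jordan decomposition of an element with a non-zero fixed vector. The connected centralizer of $s$ is reductive and contains $s$ and $u$. It has a Borel subgroup over $\mathbb F_\ell$ whose unipotent radical $\mathbf R$ contains $u$. Let $\mathbf S$ be a maximal $\mathbb F_\ell$-torus of this Borel subgroup. It contains $s$ and is a maximal torus of $\mathbf L$.

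The space $U^s$ is non-zero and stable under $\mathbf{SR}$. Since $\mathbf R$ is unipotent, $U_\gamma=U^s\cap U^{\mathbf R}$ is non-zero. It is stable under $\mathbf S$ and fixed pointwise by $\gamma$.

The number of $\mathbf L(\mathbb F_\ell)$-conjugacy classes of maximal $\mathbb F_\ell$-tori is at most the order of the Weyl group. Once $\mathbf S$ is given, $U^s$ is determined by a set of weights and $\mathbf R$ by a set of roots. The subspaces $U_\gamma$ therefore lie in $O_n(1)$ orbits. Choose a non-zero vector in one member of each orbit, and let $Y$ be the union of the orbits of these vectors.

Each $U_\gamma$ now contains some $v\in Y$, and $\gamma$ fixes every point of $\mathbf S(\mathbb F_\ell)v$. The stabilizer of $v$ in $\mathbf S$ is the intersection of the kernels of the weights occurring in $v$. It has dimension less than $d=\dim\mathbf S$ and at most $n$ components. Hence
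$$|\mathbf S(\mathbb F_\ell)v|\ge\frac{(\ell-1)^d}{n(\ell+1)^{d-1}}\gg_n\ell.\qquad\square$$

To prove Theorem 1, we assume that (2) fails and produce witnesses. For this we may replace $K$ by a finite extension. Indeed, if $\phi(P)=kQ$ with $\phi$ defined over a finite Galois extension, the sum of the conjugates of $\phi$ gives a relation over $K$. Moreover, a witness in an extension lies above a witness in $K$ with no larger norm and the same orders, and boundedly many primes lie above each prime.

Let $G_K=\mathrm{Gal}(\bar K/K)$, let $T=T_\ell A$ and $V=T/\ell T=A[\ell]$, and let $\rho_\ell$ be the representation of $G_K$ on $T$. Let $\mathcal G$ be the Zariski closure of its image in the $\mathbb Z_\ell$-group $\mathrm{GL}(T)$. After a finite extension of $K$, all endomorphisms of $A_{\bar K}$ lie in $E$ and the following hold.

(A) The generic fiber of $\mathcal G$ is connected, and $G_K\to\prod_\ell\rho_\ell(G_K)$ is surjective (Serre [20], [21]).

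(B) For large $\ell$, the group scheme $\mathcal G$ is reductive and contains the scalars, and $[\mathcal G(\mathbb Z_\ell):\rho_\ell(G_K)]\ll1$ (Serre [20], Wintenberger [22]; see [25], Theorem 1.2).

(C) The module $T\otimes\mathbb Q_\ell$ is semisimple with commutant $E\otimes\mathbb Q_\ell$. For large $\ell$, the module $V$ is semisimple with commutant $E/\ell E$ (Faltings [4], Zarhin [23]).

(D) There is a prime $\mathfrak q$ of $\mathcal O$ whose set $\Omega$ of Frobenius eigenvalues generates a torsion-free group $\Phi$, and whose Frobenius generates a Zariski-dense subgroup of a maximal torus of $\mathcal G_{\mathbb Q_\ell}$ for every $\ell$ prime to $\mathfrak q$ (Serre [20]; see [11]).

(E) The weights of $T\otimes\bar{\mathbb Q}_\ell$ are minuscule: $\langle\mu,\alpha^\vee\rangle\in\{0,\pm1\}$ for every weight $\mu$ and root $\alpha$ (Pink [17], Corollary 5.11).

Let $\ell$ be large. By (B), the scalars in $\rho_\ell(G_K)$ have bounded index in $\mathbb Z_\ell^*$. They therefore include $1+\ell$ and some $\zeta\not\equiv1\pmod\ell$. Averaging over these scalars gives, for normalized Haar measure on $G_K$,
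$$\mathrm{meas}\{\sigma:\ell\mid\det(\rho_\ell(\sigma)-1)\}\ll\ell^{-1},\qquad \mathrm{meas}\{\sigma:\ell^{4g}\mid\det(\rho_\ell(\sigma)-1)\}\ll\ell^{-2}.\tag{4}$$
Indeed, for a fixed $\sigma$, the scalars $t$ for which $t\rho_\ell(\sigma)$ meets the first condition lie in at most $2g$ classes modulo $\ell$. Those for which it meets the second lie in at most $2g$ classes modulo $\ell^2$.

Let $G_\infty\subset G_K$ be the subgroup fixing all torsion points of $A$. By (A), some $z\in G_K$ acts as $\zeta$ on $T$ and trivially on the other Tate modules. It is central modulo $G_\infty$.

For $R\in A(K)$, a compatible choice of $\ell$-power division points gives a Kummer cocycle $\kappa_R:G_K\to T$. We write $\bar\kappa_R$ for its reduction modulo $\ell$. The cocycle relation gives
$$\kappa_R(\gamma\sigma\gamma^{-1})=\gamma\kappa_R(\sigma)+(1-\gamma\sigma\gamma^{-1})\kappa_R(\gamma).\tag{5}$$
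In particular, the restriction of $\kappa_R$ to $G_\infty$ is a $G_K$-equivariant homomorphism. It depends $E$-linearly on $R$. If $\sigma$ is a Frobenius element at a prime $\mathfrak p\nmid\ell$ of $\mathcal O$, the Kummer sequence over $\mathbb F_{\mathfrak p}$ gives an isomorphism
$$\mathcal A(\mathbb F_{\mathfrak p})\otimes\mathbb Z_\ell\cong T/(\sigma-1)T,\qquad R\mapsto\kappa_R(\sigma)\tag{6}$$
(compare [18]).

For large $\ell$, put $K_\ell=K(A[\ell^\infty],\ell^{-1}A(K))$. For the remaining $\ell$, put $K_\ell=K(A[\ell^\infty])$. The first two parts of the next lemma are essentially the Kummer-theoretic argument of [10].

**Lemma 5.** *(a) For large $\ell$, if $\bar\kappa_R$ vanishes on $G_\infty$, then $R\in\ell A(K)$.*

*(b) For large $\ell$, if $Q\notin EP+\ell A(K)$, then $W=\bar\kappa_Q(G_\infty\cap\ker\bar\kappa_P)$ is a non-zero $G_K$-submodule of $V$.*

*(c) The map $G_K\to\prod_\ell\mathrm{Gal}(K_\ell/K)$ is surjective.*

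*Proof.* (a) The cocycle factors through $G_K/G_\infty$, so $\bar\kappa_R(z\sigma)=\bar\kappa_R(\sigma z)$. This says that $(\zeta-1)\bar\kappa_R(\sigma)=(\sigma-1)\bar\kappa_R(z)$. Hence $\bar\kappa_R$ is a coboundary, and $R\in\ell A(K)$.

(b) By equivariance, $W$ is a submodule. If $W=0$, then $\bar\kappa_Q=\phi\circ\bar\kappa_P$ on $G_\infty$ for an equivariant map $\phi:\bar\kappa_P(G_\infty)\to V$. By (C), $\phi$ extends to $V$ and is induced by an element of $E$. Then $Q-\phi P\in\ell A(K)$ by (a), a contradiction.

(c) For large $\ell$, the group $\Delta_\ell=\mathrm{Gal}(K_\ell/K(A[\ell^\infty]))$ embeds in $\mathrm{Hom}(A(K),V)$, and conjugation by $z$ acts on it as $\zeta$. So each of its elements is the image of a commutator $z\sigma z^{-1}\sigma^{-1}$. Such commutators lie in $G_\infty$. As the $\Delta_\ell$ have pairwise coprime orders, $G_\infty$ maps onto their product. Now apply (A). $\square$

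For an open subgroup $J\subset G_K$, let $\chi_J(\sigma)$ be the number of fixed points of $\sigma$ on $G_K/J$. Let $\Lambda$ be the set of primes which split completely in $\mathbb Q(\Omega)$. Such primes are used together with (D) and (E) by Zywina [24]. The main step is to approximate a set of Frobenius elements of witnesses by a few characters $\chi_J$ of small degree.

**Lemma 6.** *Let $\ell\in\Lambda$ be large, and suppose $Q\notin EP+\ell A(K)$. There exist an open subgroup $H\subset G_K$, open subgroups $J_1,\dots,J_t\subset H$ containing $\mathrm{Gal}(\bar K/K_\ell)$, positive numbers $\epsilon_1,\dots,\epsilon_t,I$, and a conjugation-stable set $\mathcal W\subset G_K$ with the following properties.*

*(a) We have $t\ll1$, $\ \sum\epsilon_i\ll\ell^{-1}$, $\ [G_K:J_i]\ll\ell^{8g}$, and $\ell\ll I\le\ell^{m+1}$.*

*(b) We have $\chi_H-\sum_i\epsilon_i\chi_{J_i}\le I\cdot1_{\mathcal W}\le\chi_H$.*

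*(c) If $\mathfrak p\nmid\ell$ has its Frobenius elements in $\mathcal W$, then $\ell$ divides $\mathrm{ord}_{\mathfrak p}Q$ but not $\mathrm{ord}_{\mathfrak p}P$.*

*Proof.* Embed $\mathbb Q(\Omega)$ in $\mathbb Q_\ell$. The elements of $\Omega$ are units which are distinct modulo $\ell$, so $T$ is the direct sum of the eigenspaces $T_\mu$, $\mu\in\Omega$, of a Frobenius element at $\mathfrak q$. This decomposition embeds the split torus with character group $\Phi$ in $\mathrm{GL}(T)$. By (D), its generic fiber is a maximal torus of $\mathcal G_{\mathbb Q_\ell}$. Being flat, it is contained in $\mathcal G$. Since $\mathcal G$ is reductive, the torus is maximal in both fibers, and the two fibers have the same root datum. We write $\Phi$ additively and denote the special fiber by $\mathbf G$.

The module $W$ of Lemma 5 is stable under the Frobenius at $\mathfrak q$. So it contains a non-zero vector $w$ of $V_\lambda=T_\lambda/\ell T_\lambda$ for some $\lambda\in\Omega$. Put $T'=\bigoplus_{\mu\ne\lambda}T_\mu$ and $V'=T'/\ell T'$. By (E), for every root $\alpha$,
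$$\langle\lambda,\alpha^\vee\rangle\ge0\ \Longrightarrow\ \lambda+j\alpha\notin\Omega\quad\text{for all }j\ge1.\tag{7}$$

Choose positive roots for which $\lambda$ is dominant. By (7), $T_\lambda\otimes\bar{\mathbb Q}_\ell$ consists of highest weight vectors. It is thus the multiplicity space of the irreducible representation of highest weight $\lambda$. By (C), $E\otimes\bar{\mathbb Q}_\ell$ acts on it through its full endomorphism algebra. In particular, $\dim V_\lambda\le m$. Furthermore, write $\rho_\ell(\sigma)$ in block form with respect to $T_\lambda\oplus T'$. Since $E$ preserves this decomposition, the upper left block commutes with $E$. It is therefore a scalar $b(\sigma)\in\mathbb Z_\ell$.

Let $\mathbf P^+$ and $\mathbf P^-$ be the opposite parabolic subgroups of $\mathbf G$ given by the roots with $\langle\lambda,\alpha^\vee\rangle\ge0$ and $\le0$ respectively. Let $\mathbf L=\mathbf P^+\cap\mathbf P^-$. By (7), $\mathbf P^+$ acts on $V_\lambda$ through a character extending $\lambda$, and $\mathbf P^-$ preserves $V'$. An element of the Weyl group which fixes $\lambda$ is a product of reflections fixing $\lambda$, so it is represented in $\mathbf L$. The Bruhat decomposition then shows that $\mathbf P^+$ and $\mathbf P^-$ are the full stabilizers of $V_\lambda$ and $V'$ in $\mathbf G(\bar{\mathbb F}_\ell)$.

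The stabilizer $N\subset G_K$ of the pair $(V_\lambda,V')$ is thus the inverse image of $\mathbf L(\mathbb F_\ell)$. If $\langle\lambda,\alpha^\vee\rangle=1$, then $\lambda-\alpha$ is a weight, so there are fewer than $2g$ such roots. Hence $\dim\mathbf G-\dim\mathbf L\le4g$ and
$$[G_K:N]\le|\mathbf G(\mathbb F_\ell)|/|\mathbf L(\mathbb F_\ell)|\ll\ell^{4g}.$$

Let $N_1$ be the kernel of the action of $N$ on $V_\lambda$. The scalars in $\rho_\ell(G_K)$ show that $\ell\ll[N:N_1]\le\ell-1$. Let $\pi:V\to V_\lambda$ be the projection along $V'$. The maps $\pi\bar\kappa_P$ and $\pi\bar\kappa_Q$ are homomorphisms on $N_1$, and they are $N$-equivariant by (5). Define
$$H=\{\sigma\in N_1:\pi\bar\kappa_P(\sigma)=0\},\qquad I=[N:H].$$
Then $H$ is normal in $N$, and $\ell\ll I\le\ell^{m+1}$.

For $\sigma\in N_1$, the element $\tau=z\sigma z^{-1}\sigma^{-1}$ of $G_\infty$ satisfies $\pi\bar\kappa_P(\tau)=(\zeta-1)\pi\bar\kappa_P(\sigma)$. So $\sigma\tau^j\in H$ for some $j$, and therefore
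$$\rho_\ell(H)=\rho_\ell(N_1).\tag{8}$$

We now remove three small subsets from $H$. First, the off-diagonal blocks of elements of $H$ are divisible by $\ell$, so $\theta(\sigma)=(b(\sigma)-1)/\ell$ modulo $\ell$ defines a homomorphism $H\to\mathbb F_\ell$. It is non-zero by (8), since $1+\ell\in\rho_\ell(N_1)$. Let $J_1$ be its kernel.

Second, $\pi\bar\kappa_Q$ takes the value $w\ne0$ on $G_\infty\cap H$. Let $J_2$ be its kernel in $H$. For $i=1,2$, the subgroup $J_i$ is normal in $H$, of index between $\ell$ and $\ell^m$. Put $\epsilon_i=1/[H:J_i]$.

Third, apply Lemma 4 to the representation $U=V'\otimes\lambda^{-1}$ of $\mathbf L$. Its weights $\mu-\lambda$ are non-zero and belong to a fixed finite subset of $\Phi$, so we may take $n\ll1$. The scalars act trivially on $U$, and $\mathbf L(\mathbb F_\ell)=\mathbb F_\ell^*\times(\ker\lambda)(\mathbb F_\ell)$. By (B), the smoothness of $\mathcal G$, and (8), the image of $H$ has bounded index in the second factor. Hence $H$, which acts on $U$ as it does on $V'$, has $O(1)$ orbits on $Y$.

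Let $J_3,\dots,J_t$ be the stabilizers in $H$ of representatives of these orbits. They have index at most $\ell^{2g}$ in $H$. Let $\epsilon_3=\dots=\epsilon_t\ll1/\ell$ be the reciprocal of the lower bound in Lemma 4. Since $4g+(m+1)+2g\le8g$, we have proved (a).

Let $H^*$ be the set of elements of $H\setminus(J_1\cup J_2)$ with no non-zero fixed vector in $V'$, and let $\mathcal W$ be the union of its conjugates. If $\psi_i$ is the permutation character of $H$ on $H/J_i$, then by construction
$$1-\sum_i\epsilon_i\psi_i\le1_{H^*}\quad\text{on }H.$$
Inducing to $G_K$, we obtain
$$\chi_H(\sigma)-\sum_i\epsilon_i\chi_{J_i}(\sigma)\le\#\{\gamma H:\gamma^{-1}\sigma\gamma\in H^*\}.$$
If $\gamma^{-1}\sigma\gamma\in H^*$, then $\gamma V_\lambda$ and $\gamma V'$ are the kernel and image of $\sigma-1$ on $V$. So $\sigma$ determines $\gamma N$, and the right side is at most $I\cdot1_{\mathcal W}(\sigma)$. Such a $\sigma$ also fixes all $I$ cosets of $H$ in $\gamma N$, because $H$ is normal in $N$. This proves (b).

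Finally, for $\sigma\in H^*$ there are integral matrices $X_1,X_2,X_3$ with
$$\rho_\ell(\sigma)-1=\begin{pmatrix}\ell&0\\0&1\end{pmatrix}\begin{pmatrix}(b(\sigma)-1)/\ell&X_1\\ \ell X_2&X_3\end{pmatrix}.$$
Both diagonal blocks of the second factor are invertible modulo $\ell$, so that factor is invertible. Thus $(\sigma-1)T=\ell T_\lambda\oplus T'$, and $\pi$ identifies $T/(\sigma-1)T$ with $V_\lambda$. Since $\pi\bar\kappa_P(\sigma)=0$ and $\pi\bar\kappa_Q(\sigma)\ne0$, part (c) follows from (6). $\square$

It remains to count primes. Liu ([13], Theorem 17.1) proves that there is an absolute $\beta<1$ such that no Dedekind zeta function vanishes in $\mathrm{Re}\,s>\beta$. Frei, Sofos and Widmer ([5], Theorem 1.1) deduce an effective Chebotarev theorem from such a half-plane. We need only the following weak form.

There is an absolute $\delta\in(0,1/2]$ with this property. Let $L/F$ be a Galois extension of number fields, $\mathcal C\subset\mathrm{Gal}(L/F)$ a conjugation-stable set, and $x\ge2$. Then the number of unramified primes of $F$ of norm at most $x$ with Frobenius in $\mathcal C$ is
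$$\frac{|\mathcal C|}{[L:F]}\mathrm{Li}(x)+O\bigl(x^{1-\delta}([L:\mathbb Q]+\log|d_L|)^2\bigr),$$
where $d_L$ is the discriminant and the implied constant is absolute.

**Lemma 7.** *In this situation, suppose that $K\subset F$ and that $L/K$ has degree $n$ and is unramified over $\mathcal O[1/d]$. The number of primes of $F$ of norm at most $x$ which have degree one over a prime of $\mathcal O[1/d]$ and have Frobenius in $\mathcal C$ is*
$$\frac{|\mathcal C|}{[L:F]}\mathrm{Li}(x)+O(n^3d\,x^{1-\delta}).$$
*In particular, if $L=F$ is the fixed field of $J$, then*
$$\sum_{N\mathfrak p\le x,\ \mathfrak p\nmid d}\chi_J(\mathrm{Frob}_{\mathfrak p})=\mathrm{Li}(x)+O(n^3d\,x^{1-\delta}).$$

*Proof.* The usual bound for the different ([19], §1) gives $\log|d_L|\ll n\log(2n)\log(2d)$. The primes of higher degree and those not lying over $\mathcal O[1/d]$ number $O(n\sqrt x+n\log(2d))$. For the last assertion, $\chi_J(\mathrm{Frob}_{\mathfrak p})$ is the number of primes of $F$ of degree one over $\mathfrak p$. $\square$

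*Proof of Theorem 1.* Suppose that (2) fails, and take $D$ as in Lemma 3. Put $y=C_1\log h$ with $C_1$ large, and let $\mathcal L$ be the set of $\ell\in\Lambda$ with $y<\ell\le2y$ and $\ell\nmid D$. The set $\Lambda$ has positive density, while $D$ has $O(\log h/\log y)$ prime factors exceeding $y$. Hence $|\mathcal L|\gg y/\log y$.

Apply Lemma 6 to each $\ell\in\mathcal L$, adding a subscript $\ell$ to the resulting objects. The sum $\Sigma=\sum_{\ell\in\mathcal L}1/I_\ell$ satisfies
$$\frac1{y^m\log y}\ll\Sigma\ll\frac1{\log y}.$$
By inclusion-exclusion and Lemma 6(b), the indicator function of $\bigcup_\ell\mathcal W_\ell$ is at least
$$f=\sum_\ell\frac1{I_\ell}\Bigl(\chi_{H_\ell}-\sum_i\epsilon_{\ell,i}\chi_{J_{\ell,i}}\Bigr)-\sum_{\ell<\ell'}\frac{\chi_{H_\ell}\chi_{H_{\ell'}}}{I_\ell I_{\ell'}}.$$
By Lemma 5(c), $\chi_{H_\ell}\chi_{H_{\ell'}}=\chi_{H_\ell\cap H_{\ell'}}$. So $f$ is a combination of $O(y^2)$ characters $\chi_J$ with bounded coefficients. Lemma 7 applies to each of them with $n\ll y^{16g}$ and $d\le4y^2$. The sum of the coefficients is at least
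$$\Sigma(1-O(1/y))-\Sigma^2/2\ge\Sigma/2.$$

Sum $f(\mathrm{Frob}_{\mathfrak p})$ over $N\mathfrak p\le x$, omitting the $O(y)$ primes above $\mathcal L$. By Lemma 6(c), the number of witnesses of norm at most $x$ is at least
$$\tfrac12\Sigma\,\mathrm{Li}(x)-O(y^{52g}x^{1-\delta}).\tag{9}$$
Put $c=108/\delta$. If $x\ge C_2y^{cg}$ with $C_2$ large, then $x^{\delta/2}$ exceeds a large multiple of $y^{54g}$, and the error in (9) is less than half the main term. The number of witnesses is then
$$\gg\frac{1}{(\log h)^m\log\log h}\cdot\frac x{\log x}.$$
This contradicts (i) when $C$ is large. For fixed $P,Q$ and $x\to\infty$, the prime ideal theorem alone gives (9) with error $o(x/\log x)$, which is enough for the density statement.

To contradict (ii), we sieve the orders $|\mathcal A(\mathbb F_{\mathfrak p})|$, as Miri and Murty [14] did for elliptic curves. Fix one $\ell\in\mathcal L$, and take $x=C_2y^{cg}$. For each rational prime $q$, choose $a_q\ge1$ such that
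$$\beta_q=\mathrm{meas}\{\sigma:q^{a_q}\mid\det(\rho_q(\sigma)-1)\}<1.$$
This is possible because Frobenius elements do not have the eigenvalue $1$. By (4), we can take $a_q=1$ for large $q$, and then $\beta_q\ll1/q$. For squarefree $d$ prime to $\ell$, put $d'=\prod_{q\mid d}q^{a_q}\ll d$ and $\beta_d=\prod_{q\mid d}\beta_q$.

Let $J$ be one of $H,J_1,\dots,J_t$, with fixed field $F$. Apply Lemma 7 to $F(A[d'])/F$, whose Galois group is given by Lemma 5(c). We obtain
$$\sum_{\substack{N\mathfrak p\le x,\ \mathfrak p\nmid\ell\\ d'\,\mid\,|\mathcal A(\mathbb F_{\mathfrak p})|}}\chi_J(\mathrm{Frob}_{\mathfrak p})=\beta_d\,\mathrm{Li}(x)+r_d,\qquad r_d\ll\ell^{25g}d^{13g^2}x^{1-\delta}.$$
For $\eta>0$, let $\mathcal S$ be the set of $\mathfrak p\nmid\ell$ with $N\mathfrak p\le x$ such that $q^{a_q}\nmid|\mathcal A(\mathbb F_{\mathfrak p})|$ for all primes $q<x^\eta$ other than $\ell$. Let $\Pi$ be the product of $1-\beta_q$ over these $q$, so that $\Pi\gg(\log x)^{-O(1)}$.

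The weights $\chi_J$ are non-negative and the sieve has bounded dimension. The fundamental lemma of the sieve ([8], Lemma 6.3) therefore gives, for large $u$,
$$\sum_{\mathfrak p\in\mathcal S}\chi_J(\mathrm{Frob}_{\mathfrak p})=(1+O(e^{-u}))\,\Pi\,\mathrm{Li}(x)+O\Bigl(\sum_{d\le x^{\eta u}}|r_d|\Bigr).$$
Fix $u$ so that the relative error is at most $1/2$, and put $\eta=\delta/(56g^2u)$. Since $\ell^{25g}\ll x^{\delta/4}$, the last term is $O(x^{1-\delta/2})$. Consequently
$$\sum_{\mathfrak p\in\mathcal S}\Bigl(\chi_H-\sum_i\epsilon_i\chi_{J_i}\Bigr)(\mathrm{Frob}_{\mathfrak p})\ge\bigl(\tfrac12-O(1/\ell)\bigr)\Pi\,\mathrm{Li}(x)-O(x^{1-\delta/2}),$$
which is positive when $C_2$ is large.

By Lemma 6, there is $\mathfrak p\in\mathcal S$ such that $n=\mathrm{ord}_{\mathfrak p}P$ is prime to $\ell$ and (1) fails for $n$. As $n$ divides $|\mathcal A(\mathbb F_{\mathfrak p})|\le(4x)^g$, its number of prime factors is at most
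$$\sum_q(a_q-1)+\frac{g\log(4x)}{\eta\log x}\ll1.$$
This contradicts (ii) when $C$ is large. $\square$

*Proof of Proposition 2(b).* Keep the points $P_a$ and $Q$ from the proof of (a), and enlarge $K$ so that (A)–(E) hold. A prime $\mathfrak p$ is a witness for $(P_a,Q)$ exactly when some pair $(\mathfrak p,\ell)$ is bad for $a$.

We first show that $\kappa_{P_a}(G_\infty)=T$ for large $\ell$, uniformly in $a$. Otherwise $\bar\kappa_{P_a}(G_\infty)$ is a proper submodule of $V$, by Nakayama's lemma. By (C), it is killed by some $\phi\in E\setminus\ell E$. Lemma 5(a) then gives $\phi R_1+\phi aeR_2\in\ell A(K)$. This is impossible when $A(K)/(ER_1\oplus ER_2)$ has no $\ell$-torsion.

Let $\mathcal B_{a,\ell}$ be the set of $\sigma\in G_K$ satisfying one of two conditions. The first is that $\ell^{4g}$ divides $\det(\rho_\ell(\sigma)-1)$. The second is that $T/(\sigma-1)T$ is finite and non-zero, and the order of $\kappa_{P_a}(\sigma)$ in this group is less than its exponent. By (5), this set is conjugation-stable. Membership depends only on the action of $\sigma$ on $K(A[\ell^{4g}],\ell^{-4g}P_a)$, a field of degree $\ell^{O(1)}$. By (6), it contains $\mathrm{Frob}_{\mathfrak p}$ whenever $\mathfrak p\nmid\ell$ and $(\mathfrak p,\ell)$ is bad for $a$.

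On each coset of $G_\infty$, the value of $\kappa_{P_a}$ is uniformly distributed in $T$. In a non-zero finite abelian $\ell$-group, the elements of less than maximal order form a proper subgroup. Together with (4), this gives $\mathrm{meas}(\mathcal B_{a,\ell})\ll\ell^{-2}$.

Now let $\eta'>0$ be a small constant, and let $x$ be large in terms of $y$. We bound the average over $a$ of the number of witnesses of norm at most $x$, dividing $\ell$ into ranges in the manner of Hooley [7].

- By (3), the primes $\ell\le y$ contribute $\ll(y/B)\,x/\log x$.
- For $y<\ell\le B$, a bad pair has $\ell\mid|\mathcal A(\mathbb F_{\mathfrak p})|$. By (4), this holds on a set of $\mathfrak p$ of density $\ll1/\ell$. By (3), the range contributes $\ll\sum_{\ell>y}\ell^{-m-1}\,x/\log x$.
- For $B<\ell\le x^{\eta'}$, apply Lemma 7 to $\mathcal B_{a,\ell}$. If $\eta'$ is small enough, the errors and the primes above these $\ell$ total $O(x^{1-\delta/2})$. So the range contributes $\ll B^{-1}x/\log x$.
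- Each $|\mathcal A(\mathbb F_{\mathfrak p})|$ has $O(1)$ prime factors $\ell>x^{\eta'}$. By (3), these contribute $\ll B^{-1}x/\log x$.

The total is $\ll x/(y^m\log y\log x)$. There are finitely many $a$, so one of them satisfies this bound for an unbounded set of $x$. The witnesses for that pair $(P_a,Q)$ have lower density $\ll1/(y^m\log y)$. Both points have height $e^{O(y)}$, and we choose $y$ as in (a). $\square$

As in [10], the two points may be taken on different abelian varieties.

**Corollary 8.** *Let $\mathcal A_1,\mathcal A_2$ be abelian schemes over $\mathcal O$, and let $g$, $m$ and $C$ be the constants attached to their product, with the sum of the two height functions. If $P\in\mathcal A_1(\mathcal O)$ and $Q\in\mathcal A_2(\mathcal O)$ have height at most $h$, where $h\ge16$, and satisfy (i) or (ii), then $\psi(P)=kQ$ for some $\psi\in\mathrm{Hom}_{\mathcal O}(\mathcal A_1,\mathcal A_2)$ and some $k\ge1$.*

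*Proof.* Theorem 1 gives an endomorphism of $\mathcal A_1\times\mathcal A_2$ taking $(P,0)$ to $(0,kQ)$. Compose it with the inclusion of the first factor and the projection onto the second. $\square$

## REFERENCES

[1] Carter, R.: *Finite groups of Lie type*. Wiley, New York, 1985.

[2] Corrales-Rodrigáñez, C.; Schoof, R.: The support problem and its elliptic analogue. *J. Number Theory* **64** (1997), 276–290.

[3] Demeyer, J.; Perucca, A.: The constant of the support problem for abelian varieties. *J. Number Theory* **133** (2013); arXiv:1008.3719.

[4] Faltings, G.: Endlichkeitssätze für abelsche Varietäten über Zahlkörpern. *Invent. Math.* **73** (1983), 349–366.

[5] Frei, C.; Sofos, E.; Widmer, M.: Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields. arXiv:2610.18491, preprint, 2026.

[6] Frey, G.; Jarden, M.: Approximation theory and the rank of abelian varieties over large algebraic fields. *Proc. London Math. Soc.* **28** (1974), 112–128.

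[7] Hooley, C.: On Artin's conjecture. *J. Reine Angew. Math.* **225** (1967), 209–220.

[8] Iwaniec, H.; Kowalski, E.: *Analytic number theory*. Amer. Math. Soc., Providence, 2004.

[9] Khare, C.; Prasad, D.: Reduction of homomorphisms mod $p$ and algebraicity. *J. Number Theory* **105** (2004), 322–332.

[10] Larsen, M.: The support problem for abelian varieties. *J. Number Theory* **101** (2003), 398–403.

[11] Larsen, M.; Pink, R.: A connectedness criterion for $\ell$-adic Galois representations. *Israel J. Math.* **97** (1997), 1–10.

[12] Larsen, M.; Schoof, R.: A refined counter-example to the support conjecture for abelian varieties. *J. Number Theory* **116** (2006); arXiv:math/0502261.

[13] Liu, B.: Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis. arXiv:2610.26835, preprint, 2026.

[14] Miri, S. A.; Murty, V. K.: An application of sieve methods to elliptic curves. *INDOCRYPT 2001*, Lecture Notes in Comput. Sci. **2247**, 91–98.

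[15] OpenAI: The Quasi-Riemann Hypothesis: a zero-free half-plane $\Re s>7/8$. github.com/openai/math, preprint, 2026.

[16] Perucca, A.: Two variants of the support problem for products of abelian varieties and tori. *J. Number Theory* **129** (2009), 1883–1892.

[17] Pink, R.: $\ell$-adic algebraic monodromy groups, cocharacters, and the Mumford–Tate conjecture. *J. Reine Angew. Math.* **495** (1998), 187–237.

[18] Pink, R.: On the order of the reduction of a point on an abelian variety. *Math. Ann.* **330** (2004), 275–291.

[19] Serre, J-P.: Quelques applications du théorème de densité de Chebotarev. *Publ. Math. IHÉS* **54** (1981), 123–201.

[20] Serre, J-P.: *Collected Papers, Vol. IV*, nos. 133–138. Springer, Berlin, 2000.

[21] Serre, J-P.: Un critère d'indépendance pour une famille de représentations $\ell$-adiques. *Comment. Math. Helv.* **88** (2013), 541–554.

[22] Wintenberger, J-P.: Démonstration d'une conjecture de Lang dans des cas particuliers. *J. Reine Angew. Math.* **553** (2002), 1–16.

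[23] Zarhin, Yu.: A finiteness theorem for unpolarized Abelian varieties over number fields with prescribed places of bad reduction. *Invent. Math.* **79** (1985), 309–321.

[24] Zywina, D.: The splitting of reductions of an abelian variety. *Int. Math. Res. Not.* (2014), 5042–5083.

[25] Zywina, D.: An effective open image theorem for abelian varieties. arXiv:1910.14171.
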